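\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\uF}{\underline{\mathbb{F}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\on}{\operatorname}
\newcommand{\Symp}{\on{Symp}_c}
\newcommand{\Sh}{\on{Sh}}
\newcommand{\Loc}{\on{Loc}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Hom}{\on{Hom}}
\newcomm{\RHom}{\on{RHom}}
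\newcommand{\eps}{\epsilon}

\begin{document}

\title{A converse to the exact triangle for fibered Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how compactly supported symplectomorphisms of cotangent
bundles, and the fibered twists built from them, act on Floer
cohomology. For a closed manifold $Q$ of dimension at least three the
action depends only on an integer. This integer vanishes unless the
universal cover of $Q$ has the cohomology ring of a sphere or a
projective space. For spherical fibers, every such twist acts as a
power of the fibered Dehn twist, and so is governed by the exact
triangle of Seidel and Wehrheim--Woodward.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The exact triangles for Dehn twists rest on one construction. If a
closed Riemannian manifold $Q$ has periodic geodesic flow, then cutting
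off the flow gives a compactly supported symplectomorphism $\tau_Q$ of
$T^*Q$. This map can be implanted in a symplectic manifold along a
Lagrangian copy of $Q$, or fiberwise along a coisotropic whose leaves
are copies of $Q$. Its effect on Floer cohomology was computed by
Seidel \cite{se:lo} for Lagrangian spheres, by Wehrheim--Woodward
\cite{ww} for spherically fibered coisotropics, and by Mak--Wu
\cite{mw1,mw2} for projective spaces and spherical space forms.

Wehrheim and Woodward point out \cite[Section 6.2]{ww} that for general
markings the half twists of moduli spaces of flat bundles are not Dehn
twists, and they ask what should take the place of the triangle. The
natural coisotropics in those moduli spaces have flag manifolds or
compact Lie groups as leaves. One would therefore like to know whether
such manifolds carry twists of their own, and whether a sphere carries
twists essentially different from the powers of $\tau_Q$. We show that,
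as far as Floer cohomology can tell, the answer to both questions is
no.

To state the results, let $Q$ be a closed connected manifold of
dimension $n\ge 3$ with universal cover $\tilde Q$. Let $\Symp(T^*Q)$
be the group of compactly supported symplectomorphisms, and let $F_x$
be the cotangent fiber over $x\in Q$. Each $\phi\in\Symp(T^*Q)$ has a
unique grading that is trivial at infinity. We will see that
$HF(\phi F_x,Q;\Z_2)$ is one-dimensional, so that there is an integer
$\sigma(\phi)$, the \emph{shift} of $\phi$, with
\begin{equation}\label{shift}
HF^*(\phi F_x,Q;\Z_2)\cong HF^{*+\sigma(\phi)}(F_x,Q;\Z_2).
\end{equation}
We call $Q$ \emph{standard} if it is the quotient of one of the rank
one symmetric spaces $S^n$, $\mathbb{CP}^m$, $\mathbb{HP}^m$,
$\mathbb{OP}^2$ by a finite group of isometries acting freely. The
twist of the symmetric space commutes with isometries, so it descends
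to a twist $\tau_Q$ of $T^*Q$.

\begin{theorem}\label{main1}
{\rm (Twists of cotangent bundles)} The shift is a homomorphism
$\sigma:\pi_0\Symp(T^*Q)\to\Z$ with the following properties.
\begin{enumerate}
\item[(a)] {\rm (Bott--Samelson property)} If $\sigma$ is not
identically zero, then $\pi_1(Q)$ is finite and $\tilde Q$ has the
integral cohomology ring of a rank one symmetric space.
\item[(b)] {\rm (Intersections of fibers)} Let $x\ne y$. If
$\sigma(\phi)=0$ then $HF(\phi F_x,F_y;\Z_2)=0$. Otherwise
$$\dim HF(\phi F_x,F_y;\Z_2)=|\pi_1(Q)|\sum_{j<|\sigma(\phi)|}
\dim H_j(\Omega\tilde Q;\Z_2).$$
\item[(c)] {\rm (Standard manifolds)} If $Q$ is standard, then
$\sigma(\tau_Q)$ is non-zero and generates the image of $\sigma$.
\end{enumerate}
\end{theorem}

The second theorem says that the shift is the only thing that Floer
cohomology sees, in any ambient manifold of the kind considered in
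\cite{se:lo,ww}. A \emph{$Q$-fibered coisotropic} $C\subset M$ is a
coisotropic whose null foliation is a bundle $C\to B$ with fiber $Q$
and compact structure group $G$. Any $G$-equivariant
$\phi\in\Symp(T^*Q)$ gives a \emph{fibered twist} $\phi_C$ of $M$,
supported near $C$. If $C=Q$ is Lagrangian then $G$ is trivial and
$\phi$ is arbitrary. Definitions are in Section \ref{back}.

\begin{theorem}\label{main2}
{\rm (Twists of shift zero are Floer trivial)} Suppose
$\sigma(\phi)=0$, and work over the Novikov field of $\Z_2$.
\begin{enumerate}
\item[(a)] Let $M$ be a Liouville domain or a closed monotone
symplectic manifold, and let $C=Q\subset M$ be a Lagrangian embedding.
Then $\phi_C(L)$ is isomorphic to $L$ for every admissible Lagrangian
$L\subset M$.
\item[(b)] Let $M$ be closed, simply connected and monotone, let
$C\subset M$ be a $Q$-fibered coisotropic, and let $\phi$ be
$G$-equivariant. Then the graph of $\phi_C$ is isomorphic to the
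diagonal in $M^-\times M$.
\end{enumerate}
In both cases $HF(L^0,\phi_CL^1)\cong HF(L^0,L^1)$ for all admissible
$L^0,L^1\subset M$.
\end{theorem}

No monotonicity or orientability is required of $C$ itself. The two
theorems together give a converse to the exact triangle.

\begin{corollary}\label{main3}
{\rm (Uniqueness of the exact triangle)} Let $M$ and $C$ be as in either
part of Theorem \ref{main2}, let $\phi_C$ be any fibered twist along
$C$, and let $L^0,L^1$ be admissible. Use $\Z_2$ coefficients.
\begin{enumerate}
\item[(a)] Unless $\tilde Q$ is closed and has the integral cohomology
ring of a rank one symmetric space, we have
$HF(L^0,\phi_CL^1)\cong HF(L^0,L^1)$.
\item[(b)] Suppose that $Q$ is standard and $G$ acts by isometries.
Write $\tau_C=(\tau_Q)_C$ and $m=\sigma(\phi)/\sigma(\tau_Q)$. Then
$HF(L^0,\phi_CL^1)\cong HF(L^0,\tau_C^mL^1)$.
\end{enumerate}
In particular, if $C$ is spherically fibered and satisfies the
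hypotheses of \cite[Theorem 1.3]{ww}, then each $\phi_C$ with $m=1$ fits
into an exact sequence
$$\cdots\to HF(L^0,C^t,C,L^1)\to HF(L^0,L^1)\to HF(L^0,\phi_CL^1)\to\cdots.$$
\end{corollary}

Theorem \ref{main1} is a counterpart for symplectomorphisms of the
theorem of Fukaya--Seidel--Smith \cite{fss} and Nadler \cite{na} on
closed exact Lagrangians in cotangent bundles, and our proof that
$\sigma$ is defined is their argument. Shifts of twists were introduced
by Seidel \cite{se:gr}, who also computed $\pi_0\Symp(T^*S^2)$
\cite{se:s2}. Bott--Samelson theorems for periodic Reeb flows and for
positive Legendrian isotopies are due to
Frauenfelder--Labrousse--Schlenk \cite{fls} and Dahinden \cite{da}. As
they do, we finish with a theorem of McCleary on loop spaces; unlike
them we have no positivity assumption. Our argument can be read as
saying that $\phi$ fixes a cotangent fiber modulo proper objects. The
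quotient of a wrapped category by its proper objects is used by
Keating--Smith--Wemyss \cite{ksw} to study the splitting of symplectic
monodromy. The idea of placing the graph of a fibered twist near the
union of the diagonal and $C\times_BC$ comes from Mak--Wu \cite{mw1}.
The proof of Theorem \ref{main2} also draws on the study of plumbings
by Abouzaid--Smith \cite{as} and on Oh's energy filtration \cite{oh}.

The results have the following limits. Isomorphism in Theorem
\ref{main2} cannot be improved to Hamiltonian isotopy of $\phi$ to the
identity, because Dimitroglou Rizell--Evans \cite{dre} found
non-trivial classes of shift zero for certain spheres. We prove Theorem
\ref{main2} only in characteristic two. We do not decide which
non-standard manifolds with the cohomology in Theorem \ref{main1}(a)
have non-zero shifts. Finally, we do not construct a triangle for the
higher rank half twists; we show that none can come from a fibered
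twist whose leaves are the flag manifolds in question.

The paper is organized as follows. Section \ref{back} contains
definitions and the results that we quote. Section \ref{sec:shift}
proves Theorem \ref{main1} using sheaves with a single singular point.
Section \ref{sec:zero} proves Theorem \ref{main2}, first in a Weinstein
neighborhood of two Lagrangians and then in the ambient manifold.
Section \ref{sec:app} contains the proof of Corollary \ref{main3} and
applications.

\section{Fibered twists and Floer cohomology}\label{back}

This section fixes conventions. The construction of fibered twists is
that of \cite[Section 2.2]{ww}, with the sphere replaced by $Q$.

\subsection{Fibered twists}

Let a compact Lie group $G$ act on $Q$. Fix an invariant metric and let
$D_r^*Q$ be the cotangent disk bundle of radius $r$.

\begin{definition}
\begin{enumerate}
\item[(a)] {\rm (Fibered coisotropics)} A coisotropic $C\subset M$ is
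\emph{$Q$-fibered} if it is identified with $P\times_GQ$, where
$P\to B$ is a principal $G$-bundle over a closed connected symplectic
manifold, so that $\omega|_C$ is the pull-back of $\omega_B$.
\item[(b)] {\rm (Local model)} A connection on $P$ defines a coupling
form on $P\times_GT^*Q$. For small $r$, the coisotropic neighborhood
theorem identifies $P\times_GD^*_rQ$ with a neighborhood of $C$. We
always take the connection to be flat over some ball $B_0\subset B$.
Over $B_0$ the local model is the symplectic product
$B_0\times D_r^*Q$.
\item[(c)] {\rm (Fibered twists)} For a $G$-equivariant
$\phi\in\Symp(T^*Q)$ and $\eps>0$ put
$\phi_\eps(v)=\eps\,\phi(\eps^{-1}v)$. For small $\eps$, the
\emph{fibered twist} $\phi_C=\phi_{C,\eps}$ acts by $\phi_\eps$ on the
fibers of the local model and by the identity elsewhere.
\end{enumerate}
\end{definition}

\begin{lemma}\label{welldef}
{\rm (Independence of choices)} The map $\phi_C$ is a
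symplectomorphism, and its Hamiltonian isotopy class does not depend on
$\eps$ or on the local model.
\end{lemma}

\begin{proof}
The moment map of $T^*Q$ and its pull-back by $\phi_\eps$ generate the
same action and agree at infinity, so they are equal. Hence $\phi_\eps$
preserves the coupling form. By Moser's argument any two local models
are connected by a path of local models, after shrinking. A path of
choices gives a symplectic isotopy supported in a tubular neighborhood
$U$ of $C$. The Thom isomorphism gives $H^1_c(U;\R)=0$, so this isotopy
is Hamiltonian.
\end{proof}

\subsection{Floer cohomology}

Let $\K$ be the Novikov field over $\Z_2$, with variable $T$ and
valuation ring $\K_0$. A closed connected oriented Lagrangian is
\emph{admissible} in either of two cases. In a Liouville domain it must
be exact. In a closed monotone manifold it must be monotone, of minimal
Maslov number at least three, and its fundamental group must have
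torsion image. Any pair $(L,L')$ of admissible Lagrangians satisfies an
\emph{area-index relation}: if they are transverse, there are a
constant $\kappa\ge0$ and a function $A$ on $L\cap L'$ such that
\begin{equation}\label{areaindex}
\omega(u)=\kappa\on{ind}(u)+A(y)-A(x)
\end{equation}
for each continuous strip $u$ from $x$ to $y$. As a result the Floer
cohomologies over $\K$ and over $\Z_2$ have the same dimension
\cite[Section 4.1]{ww}. For the diagonal and graphs we also allow
minimal Maslov number two. Floer cohomology is then defined when the
two Lagrangians have equal counts of Maslov index two disks. Two
Lagrangians are \emph{isomorphic} if there are classes in $HF(L,L')$
and $HF(L',L)$ whose products are the units.

We use the monotonicity lemma in the usual form
\cite[Sections 4.3, 4.7]{sik}. Fix an almost complex structure and
disjoint Lagrangians near a compact set. Consider a non-constant
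holomorphic curve with boundary on these Lagrangians that passes
through a point of the set and is proper in a ball of fixed radius
about that point. Then its area is bounded below by a positive
constant.

\subsection{Wrapped categories and loop spaces}

For a Liouville manifold $X$ and a stop $\Lambda$, let $\cW(X,\Lambda)$
be the $\Z$-graded partially wrapped Fukaya category over a field $\F$,
and write $HW$ for its morphism groups. Cotangent bundles carry the
grading and orientation data given by the vertical polarization. We
quote three theorems.

\begin{theorem}\label{gps}
{\rm (Ganatra--Pardon--Shende \cite[Theorem 1.1]{gps3})} Let $Y$ be a
real analytic manifold and $\Lambda\subset S^*Y$ a closed subanalytic
isotropic. Then $\Perf\cW(T^*Y,\Lambda)^{op}$ is equivalent to the
category of compact objects among the complexes of sheaves on $Y$ whose
singular support at infinity lies in $\Lambda$. The fiber over a point
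outside the image of $\Lambda$ corresponds to the object corepresenting
the stalk. The linking disk at a smooth Legendrian point of $\Lambda$
corresponds to the object corepresenting the microstalk.
\end{theorem}

\begin{theorem}\label{viterbo}
{\rm (Viterbo restriction \cite[Section 11]{gps2})} Let a Weinstein
domain $N$ be obtained from a Weinstein domain $N_0$ by attaching a
Weinstein cobordism. There is a functor $\Perf\cW(N)\to\Perf\cW(N_0)$
that identifies the target with the idempotent completion of the
quotient by the cocores of the critical handles of the cobordism. It
takes a cocore of $N_0$, extended to $N$, to the same cocore in $N_0$.
\end{theorem}

\begin{theorem}\label{mccleary}
{\rm (McCleary \cite{mc})} Let $Y$ be a simply connected finite complex
and $p$ a prime. If the algebra $H^*(Y;\F_p)$ is not generated by one
element, then the numbers $\dim H_j(\Omega Y;\F_p)$ are unbounded.
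\end{theorem}

\section{The shift of a symplectomorphism}\label{sec:shift}

In this section we prove Theorem \ref{main1}. The Lagrangian $\phi F_x$
defines a sheaf on $Q$ that is singular only at $x$. We show that such
a sheaf is either a skyscraper or forces the homology of $\Omega Q$ to
be periodic.

\subsection{Sheaves with one singular point}

Fix $x\in Q$ and a field $\F$. Let $\Sh_x$ be the derived category of
complexes of sheaves of $\F$-vector spaces whose cohomology is locally
constant on $Q-\{x\}$. These are the complexes with singular support at
infinity in the sphere $S_x^*Q$. Let $\Loc\subset\Sh_x$ consist of the
complexes with locally constant cohomology on all of $Q$. Write $\uF$
for the constant sheaf and $\delta_x$ for the skyscraper at $x$. The
\emph{microstalk} $\mu(\cF)$ is the fiber of the restriction map
$\cF_x\to\cF_y$, for $y\ne x$ near $x$. Thus $\mu(\delta_x)=\F$, and
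$\mu(\cF)=0$ if and only if $\cF\in\Loc$.

Let $\cP\in\Loc$ corepresent the stalk at $x$ on $\Loc$. Its own stalk
has cohomology $H^{-j}(\cP_x)=H_j(\Omega Q;\F)$. The inclusion of
$\Loc$ has a left adjoint $\ell:\Sh_x\to\Loc$, which is exact and
restricts to the identity on $\Loc$. For $\cE\in\Loc$ we have
$\RHom(\delta_x,\cE)\cong\cE_x[-n]$, and therefore
\begin{equation}\label{elldelta}
\ell(\delta_x)\cong\cP[n].
\end{equation}

\begin{lemma}\label{nakayama}
{\rm (Recognizing $\cP$)} Suppose that $Q$ is simply connected, that
$\cE\in\Loc$ is bounded above, and that
$\RHom(\cE,\uF)\cong\F[-m]$. Then $\cE\cong\cP[m]$.
\end{lemma}

\begin{proof}
Let $\cE'\in\Loc$ be non-zero and bounded above, with top cohomology
sheaf $\cH^b$. This sheaf is constant. The lowest cohomology of
$\RHom(\cE',\uF)$ is therefore $\Hom(\cH^b,\uF)\neq0$, in degree $-b$.

After shifting we may take $m=0$. Then the top cohomology sheaf of
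$\cE$ has degree zero and rank one. A generator of
$H^0(\cE_x)=\Hom(\cP,\cE)$ gives a map $\cP\to\cE$ that is an
isomorphism on $\cH^0$, and hence on $\RHom(-,\uF)$. Its cone is
bounded above and is killed by $\RHom(-,\uF)$. By the first paragraph
the cone is zero.
\end{proof}

\begin{proposition}\label{periodic}
{\rm (Periodicity)} Suppose that $Q$ is simply connected. Let
$\cF\in\Sh_x$ satisfy $\mu(\cF)\cong\F$, and suppose that the stalk $V$
of $\cF$ away from $x$ has finite-dimensional total cohomology. Suppose
that for some $k\ge0$
$$\RHom(\uF,\cF)\cong\F[k],\qquad \RHom(\cF,\uF)\cong\F[-n-k].$$
Put $b_j=\dim H_j(\Omega Q;\F)$. Then
$$\dim H^*(V)=\sum_{j<k}b_j,\qquad b_{j+k}=b_j\quad\text{for all }j\ge0.$$
\end{proposition}

\begin{proof}
If $H^*(V)=0$, then $\cF\cong\delta_x$ and $k=0$, so the conclusion
holds. Suppose that $H^*(V)\ne0$, and let $a\le b$ be its lowest and
highest degrees.

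\smallskip\noindent
\emph{Step 1: The cohomology sheaves.} Since $n\ge3$, the complement
$Q-\{x\}$ is simply connected. So each cohomology sheaf $\cH^i$ of
$\cF$ is constant there, and is determined by the linear map
$H^i(\cF_x)\to H^i(V)$. It is a direct sum of copies of $\uF$,
$\delta_x$ and $\iota_!\uF$, where $\iota$ is the inclusion of
$Q-\{x\}$. The copies of $\delta_x$ correspond to the kernel of the
linear map, and those of $\iota_!\uF$ to its cokernel. Since
$\mu(\cF)\cong\F$, the long exact sequence of the fiber shows that there
is exactly one non-constant summand in all degrees together. It is
either a copy of $\delta_x$ in $\cH^0$ or a copy of $\iota_!\uF$ in
$\cH^{-1}$.

\smallskip\noindent
\emph{Step 2: We show that $b\le 1-n$ and $a=-k$.} The spectral sequence
with $E_2^{p,q}=H^p(Q;\cH^q)$ converges to $H^*(Q;\cF)$, which is
one-dimensional and lies in degree $-k$. Since $Q$ is orientable, both
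$\uF$ and $\iota_!\uF$ have non-zero $H^n$. Hence $E_2^{n,b}\ne0$. No
differential leaves this term. A differential into it starts in a row
$q>b$, and the only possible non-zero term in these rows is $E_2^{0,0}$,
coming from $\delta_x$. So either $n+b=1$, or the term survives and
$n+b=-k\le0$. In both cases $b\le1-n\le-2$.

In particular $\iota_!\uF$ does not occur in $\cH^{-1}$. Truncation gives
a triangle
\begin{equation}\label{trunc}
\cV\to\cF\to\delta_x,
\end{equation}
where $\cV\in\Loc$ has stalk $V$. The lowest cohomology sheaf $\cH^a$ is
constant and non-zero, so $H^a(Q;\cF)\ne0$. Therefore $a=-k$.

\smallskip\noindent
\emph{Step 3: We apply $\ell$.} By \eqref{elldelta} and \eqref{trunc}
there is a triangle $\cV\to\ell\cF\to\cP[n]$, so $\ell\cF$ is bounded
above. Adjunction gives $\RHom(\ell\cF,\uF)\cong\F[-n-k]$. Lemma
\ref{nakayama} then gives $\ell\cF\cong\cP[n+k]$. Taking stalks, we
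obtain a triangle
$$\cP_x[n+k]\to\cP_x[n]\to V[1].$$
The first term has cohomology in degrees at most $-n-k$. The third has
cohomology in degrees at least $-k-1$, and $-k-1>-n-k$. The long exact
sequence therefore gives
\begin{align*}
H^i(\cP_x[n+k])&\cong H^i(\cP_x[n])&&\text{for }i\le-n-k,\\
H^i(\cP_x[n])&\cong H^i(V[1])&&\text{for }i>-n-k.
\end{align*}
The first line says that $b_j=b_{j+k}$ for $j\ge0$. The second says that
$H^*(V)$ is isomorphic to the sum of the groups $H_j(\Omega Q;\F)$ with
$j<k$.
\end{proof}

\subsection{The action on sheaves}

Let $\Sh_x^c\subset\Sh_x$ denote the compact objects. In the next lemma
$\F$ is arbitrary if $Q$ is simply connected, and $\F=\Z_2$ otherwise.

\begin{lemma}\label{action}
{\rm (The autoequivalence of a symplectomorphism)} The sheaves $\uF$ and
$\delta_x$ are compact. Each $\phi\in\Symp(T^*Q)$ induces an
autoequivalence $\Phi$ of $\Sh^c_x$. Up to isomorphism, $\Phi$ depends
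only on the class of $\phi$ in $\pi_0$, and the assignment respects
composition. We have $\mu\circ\Phi\cong\mu$. Up to shifts that do not
depend on $\phi$, for $y\ne x$ we have
\begin{gather*}
H^*(\Phi\delta_x)_y\cong HF^*(\phi F_x,F_y),\qquad
H^*(\Phi\uF)_y\cong HF^*(\phi Q,F_y),\\
H^*\RHom(\uF,\Phi\delta_x)\cong HF^*(\phi F_x,Q).
\end{gather*}
\end{lemma}

\begin{proof}
Since $n\ge3$, the groups $H^j_c(T^*Q)$ vanish for $j\le2$, with any
coefficients. So $\phi$ is exact with compactly supported primitive. It
also lifts uniquely to the grading and orientation data by a lift that
is trivial at infinity. The same holds for isotopies. Hence $\phi$ acts
on $\cW(T^*Q,S^*_xQ)$. It fixes the linking disk $D$, which may be
placed outside its support. We transport this action by Theorem
\ref{gps}. The sheaf corresponding to an object $Y$ has stalk
$HW(Y,F_y)$ and microstalk $HW(Y,D)$, so $\Phi$ preserves microstalks.

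The zero section meets $F_y$ once and misses $D$. It corresponds to a
local system of rank one, which under our assumption on $\F$ is a shift
of $\uF$. Next let $F_x^-$ be a small negative push-off of $F_x$ at
infinity. Its positive wrapping runs directly into the stop, and is
therefore cofinal \cite[Section 2]{gps2}. So
$HW(F_x^-,Y)=HF(F_x,Y)$ for every Lagrangian $Y$ that avoids the stop.
In the same way $HW(\phi F_x^-,Y)=HF(\phi F_x,Y)$. The fiber $F_x$
misses $F_y$ and meets $D$ once, so $F_x^-$ corresponds to a shift of
$\delta_x$. The three formulas follow.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\noindent\emph{Step 1: The shift in the simply connected case.} Suppose
that $Q$ is simply connected. By Lemma \ref{action}, the complex
$\cE=\Phi\uF$ lies in $\Loc$ and has finite-dimensional stalk. Moreover
$H^*\RHom(\cE,\cE)=H^*(Q;\F)$. If the lowest and highest cohomology
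sheaves of $\cE$ had degrees $a<b$, a non-zero map $\cH^b\to\cH^a$ would
give a non-zero endomorphism of $\cE$ of degree $a-b<0$. So $\cE$ is a
shifted constant sheaf. It has rank one because $H^0(Q;\F)=\F$. Write
$$\Phi\uF\cong\uF[k],\qquad\cF=\Phi\delta_x.$$
Then $\mu(\cF)\cong\F$, and
\begin{align*}
\RHom(\uF,\cF)&\cong\RHom(\uF[-k],\delta_x)\cong\F[k],\\
\RHom(\cF,\uF)&\cong\RHom(\delta_x,\uF[-k])\cong\F[-n-k].
\end{align*}
The first line shows that $HF(\phi F_x,Q;\F)$ is one-dimensional. The
complex computing it is defined over $\Z$ and has one-dimensional
cohomology over every field. By the universal coefficient theorem $k$
does not depend on $\F$. Thus $\sigma(\phi)=k$ is defined by
\eqref{shift}, and it does not depend on $x$, since $F_x$ can be moved
by isotopy. The relation $\Phi\uF\cong\uF[k]$ shows that $\sigma$ is a
homomorphism.

If $k\ge0$ we apply Proposition \ref{periodic} to $\cF$. If $k<0$ we
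apply it to $\phi^{-1}$ instead, noting that $HF(\phi F_x,F_y)$ is dual
to $HF(\phi^{-1}F_y,F_x)$. In both cases we obtain, over every field,
\begin{equation}\label{bj}
\dim HF(\phi F_x,F_y)=\sum_{j<|\sigma(\phi)|}b_j,\qquad
b_{j+|\sigma(\phi)|}=b_j\quad(j\ge0).
\end{equation}

\smallskip\noindent
\emph{Step 2: Finite fundamental group.} The complement of a large disk
bundle is connected and carries the fundamental group of $Q$. So $\phi$
has a unique lift $\tilde\phi$ to $T^*\tilde Q$ that is the identity
outside the preimage of such a disk bundle. Fix a lift $\tilde x$ of
$x$. Strips lift to the cover, and we obtain
\begin{equation}\label{cover}
\begin{split}
CF(\phi F_x,Q)&=CF(\tilde\phi F_{\tilde x},\tilde Q),\\
CF(\phi F_x,F_y)&=\bigoplus_{\tilde y\mapsto y}
CF(\tilde\phi F_{\tilde x},F_{\tilde y}).
\end{split}
\end{equation}
If $\pi_1(Q)$ is finite, the first line shows that $\sigma(\phi)$ is
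defined and equals $\sigma(\tilde\phi)$. The second line and \eqref{bj}
prove (b).

\smallskip\noindent
\emph{Step 3: Infinite fundamental group.} The second line of
\eqref{cover} still holds, and only finitely many summands have
generators. Moving $y$ around a loop in $Q-\{x\}$ gives a continuation
isomorphism that permutes the summands by the corresponding deck
transformation. Since $\pi_1(Q-\{x\})=\pi_1(Q)$, all the summands have
isomorphic cohomology. There are infinitely many of them, so
$HF(\phi F_x,F_y;\Z_2)=0$. By Lemma \ref{action}, $\Phi\delta_x$ is then
supported at $x$ and has microstalk $\Z_2$. So
$\Phi\delta_x\cong\delta_x$, and \eqref{shift} holds with
$\sigma(\phi)=0$. This completes the proof that $\sigma$ is a
homomorphism, and the proof of (b).

\smallskip\noindent
\emph{Step 4: We prove (a).} Suppose $\sigma(\phi)\ne0$. By Steps 2 and
3 we may replace $Q$ by $\tilde Q$, which is closed. By \eqref{bj} the
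Betti numbers of $\Omega Q$ over each $\F_p$ are periodic, hence
bounded. By Theorem \ref{mccleary}, $H^*(Q;\F_p)$ is generated by one
element, necessarily of degree at least two. In particular it has no
classes in consecutive degrees. So $H^*(Q;\Z)$ is torsion free, and the
generators for all $p$ have the same degree $d$. Let $u$ generate
$H^d(Q;\Z)\cong\Z$. Each power $u^j$ with $jd\le n$ is non-zero modulo
every prime, so
$$H^*(Q;\Z)=\Z[u]/(u^{m+1}),\qquad n=dm.$$
If $m\ge2$, the classical restrictions on truncated polynomial rings
give $d\in\{2,4\}$ or $(d,m)=(8,2)$; see \cite[Chapter 7]{be}.

\smallskip\noindent
\emph{Step 5: We prove (c).} By Step 2 we may assume that $Q$ is a rank
one symmetric space. The rational Poincar\'e series of $\Omega Q$ is
$$\frac1{1-t^{n-1}}\quad(m=1),\qquad
\frac{1+t^{d-1}}{1-t^{n+d-2}}\quad(m\ge2).$$
The minimal period of its coefficients is $n-1$ in the first case. It is
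$n+d-2$ in the second, because $2(d-1)<n+d-2$. By \eqref{bj} this period
divides every shift. On the other hand $|\sigma(\tau_Q)|$ equals $n-1$
for spheres and $n+d-2$ for projective spaces, by Seidel's count of
conjugate points \cite[Section 5]{se:gr}. \qed

\section{Twists of shift zero}\label{sec:zero}

In this section we prove Theorem \ref{main2}. In each case the twisted
Lagrangian lies close to the union of the untwisted one and a second
Lagrangian $Z$. We first show that the twisted and untwisted Lagrangians
are isomorphic in a Weinstein neighborhood of this union. We then show
that the isomorphism persists in the ambient manifold. Floer cohomology
in the neighborhood is taken over $\Z_2$.

\subsection{Neighborhoods of clean pairs}

Let $L,Z\subset X$ be closed connected Lagrangians that meet cleanly in
a non-empty submanifold $K$ of codimension $n$ in each of them. Fix
$z\in Z-K$.

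Near $K$, the Lagrangian $Z$ is the conormal bundle of $K$ in a
cotangent neighborhood $D^*L$ of $L$ \cite{po}. The rest of $Z$ is a
compact connected manifold $Z_0$, whose boundary is the unit conormal
bundle of $K$. We take $D^*L$ thin enough that $z$ lies in the interior
of $Z_0$. Choose a Morse function on $Z_0$ that takes its minimum along
the boundary and has $z$ as its only local maximum. Attach to $D^*L$ the
Weinstein cobordism $T^*Z_0$ determined by this function, as in
\cite[Section 2]{egl}. The result is a Weinstein domain $(N,\lambda)$.
After shrinking by the Liouville flow, Weinstein's neighborhood theorem
identifies $N$ with a neighborhood of $L\cup Z$ in $X$. It has the
following properties.
\begin{enumerate}
\item[(i)] {\rm (Skeleton)} The skeleton of $N$ is $L\cup Z$, and
$\lambda$ pulls back to zero on $L$ and on $Z$.
\item[(ii)] {\rm (Cocore of $Z$)} The cobordism has one critical handle.
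Its cocore $D_Z$ meets the skeleton only at $z$, transversally.
\item[(iii)] {\rm (Cocore of $L$)} The cotangent fiber over a point of
$L-K$ extends to a cylindrical Lagrangian disk $D_L\subset N$ that meets
the skeleton only at that point.
\item[(iv)] {\rm (Grading)} The standard grading of $D^*L$ extends over
$N$, because a conormal bundle has constant phase.
\end{enumerate}

\begin{proposition}\label{recognize}
{\rm (Recognizing $L$)} Let $L'\subset N$ be a closed exact graded
Lagrangian with $HF(L',D_Z)=0$ and $\dim HF(L',D_L)=1$. Then $L'$ is
isomorphic to a shift of $L$ in the Fukaya category of $N$.
\end{proposition}

\begin{proof}
For a closed Lagrangian, wrapped and ordinary Floer cohomology agree.
Let $q:\Perf\cW(N)\to\Perf\cW(T^*L)$ be the functor of Theorem
\ref{viterbo}; it is the quotient by $D_Z$. If an object $Y$ satisfies
$HW(Y,D_Z)=0$, then $q$ induces an isomorphism $HW(Y,Y')\to HW(qY,qY')$
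for every $Y'$. This applies to $Y=L$ and $Y=L'$.

Taking $Y'=D_L$, we see that each of $qL$ and $qL'$ has one-dimensional
pairing with a cotangent fiber. By Theorem \ref{gps} with empty stop,
each corresponds to a shifted local system of rank one on $L$. Over
$\Z_2$ such a local system is trivial. So $qL'$ is isomorphic to a shift
of $qL$. Since $q$ is fully faithful on $L$ and $L'$, the same is true
before applying $q$.
\end{proof}

\subsection{Passing to the ambient manifold}

The embedding $N\subset X$ need not be exact, and holomorphic curves may
leave $N$. The area-index relation shows that they cannot destroy an
isomorphism.

\begin{proposition}\label{transplant}
{\rm (Local isomorphisms persist)} Let $X$ be a Liouville domain or a
closed monotone symplectic manifold. Let $N$ be a graded Liouville
domain, symplectically embedded in $X$ with codimension zero. Let
$L,L'\subset N$ be closed connected oriented Lagrangians that are exact
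and graded in $N$ and isomorphic in its Fukaya category. Suppose that in
$X$ they are both exact, or both monotone with equal disk counts, and
that they satisfy \eqref{areaindex} after perturbation. Then they are
isomorphic in $X$ over $\K$.
\end{proposition}

\begin{proof}
\emph{Step 1: We filter the Floer complexes.} Make $L$ and $L'$
transverse. Choose small Hamiltonian perturbations $L_1$ of $L$ and
$L_2$ of $L'$ such that the four Lagrangians are in general position.
Fix an almost complex structure of contact type on a collar of
$\partial N$. We perturb it for regularity only outside the collar. By
the monotonicity lemma, there is $\delta>0$ such that any holomorphic
curve crossing the collar has area at least $\delta$.

Apply the negative Liouville flow of $N$ to the four Lagrangians. This
changes each by a Hamiltonian isotopy, and it scales the action $a(x)$
in $N$ of every intersection point. So we may assume that the
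Lagrangians avoid the collar and that $|a(x)|<\delta/10$ for all $x$.
For a strip or triangle $u$, let $\nu(u)$ be its area minus the signed
sum of the actions of its corners. For a strip from $x$ to $y$ this is
$$\nu(u)=\omega(u)-a(y)+a(x).$$
If $u$ is contained in $N$ then $\nu(u)=0$. If $u$ is holomorphic and
leaves $N$ then $\nu(u)>\delta/2$.

Weight each curve by $T^{\nu(u)}$. This defines the Floer complexes and
products of $X$ over $\K_0$. Over $\K$ they differ from the usual ones
only by rescaling generators. Modulo the maximal ideal they are the
complexes and products of $N$. Write the differential on $CF(L,L')$ as
$d=d_0+d_+$, where $d_0$ counts the strips in $N$.

\smallskip\noindent
\emph{Step 2: The local cohomology lies in one homotopy class.} The
complex $(CF(L,L'),d_0)$ is graded by the degree $|x|$ in $N$. It also
splits according to the components of the space of paths in $N$ from $L$
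to $L'$. Its cohomology $H$ is isomorphic to $H^*(L;\Z_2)$. So $H$ lies
in non-negative degrees, and $H^0$ is spanned by the isomorphism $e$.
Since $H^0$ is one-dimensional, $e$ belongs to a single component $c$.
All of $HF(L,L)$ belongs to the component of constant paths, and
multiplication by $e$ maps it onto $H$. Hence all of $H$ belongs to $c$.

\smallskip\noindent
\emph{Step 3: The class $e$ lifts to a cocycle.} Define
$$g(x)=A(x)-a(x)+\kappa|x|.$$
Applying \eqref{areaindex} to continuous strips in $N$ shows that $g$ is
constant on the generators in each component of the path space. For a
strip $u$ of index one in $X$ from $x$ to $y$, the same relation gives
\begin{equation}\label{nu}
\nu(u)=\kappa\,(1+|x|-|y|)+g(y)-g(x).
\end{equation}
Choose an inclusion $i$ of $H$ as cocycles, a projection $p$ onto $H$,
and a homotopy $h$ of degree $-1$ between $ip$ and the identity, all
compatible with degrees and components. The homological perturbation
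lemma gives a differential on $H\otimes\K_0$ and a chain map from
$H\otimes\K_0$ to $(CF(L,L'),d)$, namely
$$d_H=\sum_{m\ge0}p\,d_+(h\,d_+)^m\,i,\qquad
i_\infty=\sum_{m\ge0}(h\,d_+)^m\,i.$$
These sums converge because $d_+$ has valuation at least $\delta/2$.

Consider a monomial $T^\nu$ in a matrix entry of $d_H$ from degree $j$
to degree $j'$, and add \eqref{nu} over the corresponding chain of
strips. The terms involving $g$ cancel, since $h$ preserves components
and both ends lie in $c$. There is one more factor $d_+$ than there are
factors $h$. Hence
$$0<\nu=\kappa\,(1+j-j').$$
So $j'\le j$. Moreover $d_H$ is odd for the grading by intersection
signs, and on the component $c$ this grading agrees with $|\cdot|$
modulo two, up to a constant. So $j'<j$. As $H$ vanishes in negative
degrees, $d_He=0$. Thus $\tilde e=i_\infty(e)$ is a cocycle that reduces
to a representative of $e$.

\smallskip\noindent
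\emph{Step 4: The lift is an isomorphism.} For $s=1,2$, multiplication
by $\tilde e$ is a chain map $CF(L_s,L)\to CF(L_s,L')$ of finite free
$\K_0$-modules. Its reduction is a quasi-isomorphism, so its cone has
acyclic reduction. The rank of a matrix over $\K$ is at least the rank
of its reduction. So the cone is acyclic over $\K$.

Taking $s=2$, we find $f\in HF(L',L)$ with $\tilde ef=1$. Then
$\tilde e(f\tilde e-1)=0$, and taking $s=1$ gives $f\tilde e=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

We treat the two parts together, with the following notation.

In case (a), let $X=M$ and $Z=Q$, and let $L$ be the given Lagrangian.
After a Hamiltonian isotopy, $L$ is transverse to $Q$. If it is disjoint
from $Q$ there is nothing to prove. Otherwise choose the local model so
that $L$ meets it in fibers $F_{x_1},\dots,F_{x_l}$. Put
$L'_\eps=\phi_{C,\eps}(L)$. Let $z=y\in Q$ be a point different from the
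$x_i$ such that $F_y$ is transverse to each $\phi F_{x_i}$.

In case (b), let $X=M^-\times M$, let $L$ be the diagonal, and let
$Z=C\times_BC$. These are closed connected Lagrangians that meet cleanly
in a copy of $C$, which has codimension $n$ in each. Let $L'_\eps$ be
the graph of $\phi_{C,\eps}$. Over $B_0\times B_0$ we have product
descriptions
$$Z=\Delta_{B_0}\times Q\times Q,\qquad
L'_\eps=\Delta_{B_0}\times\on{graph}(\phi_\eps)$$
in the local model. Let $z=(b,b,x,y)$, where $b\in B_0$, $x\ne y$, and
$F_y$ is transverse to $\phi F_x$.

Let $N$ be the neighborhood of $L\cup Z$ constructed above.

\smallskip\noindent
\emph{Step 1: $L'_\eps$ is an exact graded Lagrangian in $N$.} As
$\eps\to0$, the Lagrangian $L'_\eps$ lies within distance $O(\eps)$ of
$L\cup Z$, so it lies in $N$. It is the image of $L$ under an embedding
that agrees with the inclusion outside a thin tubular neighborhood of
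$K$. Since $K$ has codimension at least three, every loop in $L'_\eps$
can be moved within $L'_\eps$ into the part that it shares with $L$.
Hence $L'_\eps$ is exact and can be graded. For small $\eps$ it meets
$D_L$ transversally in one point, so $\dim HF(L'_\eps,D_L)=1$.

\smallskip\noindent
\emph{Step 2: We show that $HF(L'_\eps,D_Z)=0$ in case (b).} Let
$D_B\subset B_0^-\times B_0$ be a small Lagrangian disk through $(b,b)$
transverse to the diagonal. Any two Lagrangian germs transverse to $Z$
at $z$ are related by a local Hamiltonian isotopy that fixes $Z$
pointwise. So we may assume that $D_Z$ agrees with
$D_B\times F_x\times F_y$ near $z$. Choose a small ball $\cO_B$ about
$(b,b)$ and a small $r$, so that
$$\cO=\cO_B\times D^*_r(Q\times Q)\subset N$$
meets $D_Z$ only in this product disk. Fix an almost complex structure
on $N$ that is a product on $\cO$. We perturb it for regularity only in
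the cotangent factor, at covectors of norm less than $r/3$. These
choices are made before choosing $\eps$.

For small $\eps$, the points of $L'_\eps\cap D_Z$ lie over $(b,b)$. They
are the multiples by $\eps$ of the finitely many points of
$\on{graph}(\phi)\cap(F_x\times F_y)$. Join two of them by a path in each
of these two Lagrangians, obtained by scaling fixed paths. Scaling the
resulting loop down to the zero section sweeps out area $O(\eps)$ and
ends at a loop in $Z$, on which $\lambda$ vanishes. So all action
differences, and hence the areas of all Floer strips in $N$, are
$O(\eps)$.

We claim that for small $\eps$ these strips remain in the smaller
product $\cO'=\frac23\cO_B\times D^*_{2r/3}(Q\times Q)$. Suppose that
$u$ does not. Let $S$ be the component of $u^{-1}(\cO')$ that contains
one end of the strip. There are two cases.
\begin{itemize}
\item Suppose that $u(S)$ contains a point whose covector has norm
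$2r/3$. Near this point $L'_\eps$ equals the diagonal, which is disjoint
from $D_Z$ because $x\ne y$. Neither these Lagrangians nor the almost
complex structure depend on $\eps$ there. The monotonicity lemma bounds
the area of $u$ below, independently of $\eps$.
\item Otherwise the projection of $u|_S$ to $\frac23\cO_B$ is a
holomorphic curve with boundary on $\Delta_{B_0}\cup D_B$. It is proper
away from the center, and it runs from the center to the boundary of the
ball. The monotonicity lemma bounds its area below, independently of
$\eps$. The area of $u$ is at least that of the projection.
\end{itemize}
Both cases contradict the area estimate, which proves the claim.

The projection of a strip to $\cO_B$ now has boundary on two Lagrangian
disks in a ball and has both ends at the center. So it has zero area and
is constant. The linearized operator at this constant strip is an
isomorphism, since the two disks are transverse. The confinement
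argument applies equally to strips in $T^*(Q\times Q)$. Therefore
$$CF(L'_\eps,D_Z)\cong CF(\on{graph}(\phi_\eps),F_x\times F_y).$$
Unfolding the strips identifies the cohomology of the right-hand side
with $HF(\phi_\eps F_x,F_y)\cong HF(\phi F_x,F_y)$. This vanishes by
Theorem \ref{main1}(b).

\smallskip\noindent
\emph{Step 3: The same vanishing in case (a).} Arrange that $D_Z=F_y$
near $z$, and take $\cO=D_r^*Q$. There $L'_\eps$ is the disjoint union of
the disks $\phi_\eps F_{x_i}$. Two intersection points are joined by a
path in $F_y$ and a path in $L'_\eps$. Scaling the parts of these paths
in $D^*_{O(\eps)}Q$ down to the zero section sweeps out area $O(\eps)$
and gives a loop in $L\cup Z$. So all strips again have area $O(\eps)$.
Where the covector has norm greater than $r/3$, the boundary conditions
are the disjoint fibers $F_{x_i}$ and $F_y$. The monotonicity lemma
confines the strips to $\cO$, and so
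$$HF(L'_\eps,D_Z)\cong\bigoplus_iHF(\phi F_{x_i},F_y)=0.$$

\smallskip\noindent
\emph{Step 4: Conclusion.} By Steps 1--3 and Proposition
\ref{recognize}, $L'_\eps$ is isomorphic to $L$ in $N$, after shifting
its grading. We check the hypotheses of Proposition \ref{transplant}. In
case (a), both Lagrangians are admissible. In the exact case this uses
that $\phi_C$ is exact, which holds because $H^1_c(T^*Q;\R)=0$. In case
(b), both are simply connected in a simply connected monotone manifold,
so they are monotone and satisfy \eqref{areaindex}. Their disk counts
agree because $\on{id}\times\phi_C$ takes one to the other. Hence
$L'_\eps$ is isomorphic to $L$ in $X$.

The last statement of the theorem is immediate in case (a). In case (b)
we pair the graph and the diagonal with $L^1\times L^0$ and unfold. \qed

\section{Applications}\label{sec:app}

\subsection{Exact triangles}

\begin{proof}[Proof of Corollary \ref{main3}]
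In case (a), Theorem \ref{main1}(a) gives $\sigma(\phi)=0$, and Theorem
\ref{main2} applies. In case (b), $m$ is an integer by Theorem
\ref{main1}(c). The map $\psi=\tau_Q^{-m}\phi$ is $G$-equivariant and has
shift zero, and $\phi_C=\tau_C^m\psi_C$. By Theorem \ref{main2},
$$HF(L^0,\phi_CL^1)\cong HF(\tau_C^{-m}L^0,\psi_CL^1)
\cong HF(\tau_C^{-m}L^0,L^1)\cong HF(L^0,\tau_C^mL^1).$$
These isomorphisms hold over $\K$, and the dimensions over $\K$ and
$\Z_2$ agree. The exact sequence is that of \cite[Theorem 1.3]{ww}, with
one term replaced by an isomorphic group.
\end{proof}

\begin{example}
{\rm (Moduli spaces of flat bundles)} Consider a smooth monotone moduli
space of flat $SU(r)$-bundles on a marked surface, as in
\cite[Section 3]{ww}. Impose trivial holonomy around an embedded circle,
and suppose that the moduli space of the surface obtained by cutting and
capping has no reducibles. This gives a fibered coisotropic. If the
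circle is non-separating, the fiber is $SU(r)$. If it encloses two
markings with mutually inverse conjugacy classes, the fiber is one of
these conjugacy classes, which is a flag manifold. For $r\ge3$ the
cohomology of $SU(r)$ is not generated by one element. The same is true
of every flag manifold other than a projective space. In all these cases
Corollary \ref{main3}(a) shows that every fibered twist along the
coisotropic acts trivially on Floer cohomology. So the passage from
$SU(2)$ and $S^2$ to higher rank fibers cannot be made by finding a
better model twist.
\end{example}

\begin{example}
{\rm (Spherical objects without twists)} Let $Q\subset M$ be an
admissible Lagrangian that is a hyperbolic integral homology sphere,
with $HF(Q,Q)\cong H^*(Q)$. Then $Q$ is a spherical object, so it has an
algebraic twist functor. Since $\pi_1(Q)$ is infinite, every
symplectomorphism supported in a Weinstein neighborhood of $Q$ fixes the
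isomorphism class of every admissible Lagrangian. In contrast, the
Poincar\'e sphere is standard, and its twist has
$\dim HF(\tau_QF_x,F_y)=120$ by Theorem \ref{main1}(b).
\end{example}

\subsection{Loops of contactomorphisms}

A loop $g=(g_t)$ of contactomorphisms of $S^*Q$, based at the identity,
is a loop of homogeneous symplectomorphisms of $T^*Q-Q$. Lift it to a
path of graded symplectomorphisms starting at the identity. The path
ends at the shift by an integer $m(g)$, the \emph{Maslov index} of $g$.
For a periodic geodesic flow $m(g)\neq0$ \cite[Section 5]{se:gr}. The
following therefore contains the Bott--Samelson theorem in dimension at
least three.

\begin{corollary}
{\rm (Bott--Samelson theorem without positivity)} If $S^*Q$ has a loop of
contactomorphisms with non-zero Maslov index, then $\pi_1(Q)$ is finite
and $\tilde Q$ has the integral cohomology ring of a rank one symmetric
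space.
\end{corollary}

\begin{proof}
Cut off the homogeneous Hamiltonian of $g$ so that it vanishes near the
zero section. Its time one map $\phi$ is the identity near the zero
section and outside a compact set. The grading of $\phi$ obtained from
the isotopy is trivial near the zero section and is the shift by $m(g)$
at infinity. So the grading that is trivial at infinity shifts $Q$ by
$-m(g)$. By \eqref{shift} we have $|\sigma(\phi)|=|m(g)|$, and Theorem
\ref{main1}(a) applies.
\end{proof}

\end{document}
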